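# Freeness for derived actions: a counterexample to Khare's question, and a criterion without patching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a finite free complex of length $n$ over a local ring $A$. Suppose a local $A$-algebra $B$ with $\operatorname{edim}B\le \operatorname{edim}A-n$ acts on $F$ up to homotopy. With the aim of removing patching from the Calegari–Geraghty method, Khare asked whether $H_0(F)$ must be free over $B$. We show that the answer is no in every prime characteristic, already for $n=1$ and $A$ an Artinian complete intersection. We then prove that the answer is yes whenever the equations of $A$ vanish to an explicit order, which does not depend on $B$ or on the ranks of $F$. This covers Taylor–Wiles group rings of one explicit level depending only on $n$. For $n=1$ and $p$ odd, level one suffices.

## 1. Introduction

Local rings are commutative and noetherian. Let $A$ be a local ring and let
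$$F=(0\to F_n\to\cdots\to F_0\to0)$$
be a complex of finite free $A$-modules. A *derived action* of an $A$-algebra $B$ on $F$ is a homomorphism of $A$-algebras from $B$ to the ring of homotopy classes of chain maps $F\to F$.

**Question** (Khare; see [BIK2] and [Iy, §2]). Suppose that $H_0(F)\ne0$, that a local $A$-algebra $B$ has a derived action on $F$, and that $n\le\operatorname{edim}A-\operatorname{edim}B$. Is $H_0(F)$ free over $B$?

In the method of Calegari and Geraghty [CG], as recast in [KT], $A$ is a group ring attached to a set of Taylor–Wiles primes. The ring $B$ is a Galois deformation ring, and $n$ is the defect $\ell_0$. One patches infinitely many such data in order to replace $A$ by a regular ring. A positive answer would allow one to use a single datum.

A positive answer was known in the following cases.

- The ring $A$ is regular [CG].
- The length $n$ is $0$. This is de Smit's conjecture, proved by Brochard [Br1].
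- The complex $F$ is quasi-isomorphic to a $B$-module [BIK1], or to a complex of $B$-modules [BIK2]. The latter condition already forces $H_i(F)=0$ for $i>0$.
- The closed fibre $B/\mathfrak m_AB$ is a complete intersection [BIK2]. Under the same hypothesis, Brochard [Br2] had used independent sequences to prove a freeness criterion for modules with few relations.

These cases do not cover the arithmetic situation in general. There $A$ is singular, $F$ can have higher homology, and the closed fibre is the ring one wants to understand.

### Results

Our first theorem answers the question in the negative.

**Theorem A.** *Let $A$ be a local ring of prime characteristic $p$ and depth zero. Let $t\ge2$ and let $q>1$ be a power of $p$. Suppose that elements $x_0$ and $x_{ij}$ ($1\le i\le3$, $1\le j\le t$) form part of a minimal generating set of $\mathfrak m_A$ and satisfy*
$$x_0^{\,q}=\sum_{i=1}^3x_{i1}\cdots x_{it}.\tag{1}$$
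*Then there is a finite local $A$-algebra $B$ with $\operatorname{edim}B\le\operatorname{edim}A-1$, and a two-term finite free complex with a derived action of $B$, whose $H_0$ is faithful but not free over $B$.*

The theorem applies to every local ring of characteristic $p$ with $\mathfrak m_A^t=0$ and $\operatorname{edim}A>3t$: take $q\ge t$. It also applies to the Artinian complete intersection defined by (1) and the equations $x_{ij}^q=0$.

Our second theorem gives a positive answer under a condition on $A$ alone. Let $(Q,\mathfrak m)$ be a complete regular local ring of dimension $e$, and let $n\ge1$. Call an ideal $\mathfrak a\subset Q$ *$n$-deep* if one of the following holds.

**(a)** $\mathfrak a\subseteq\mathfrak m^{c}$, where $c=e+1$ if $n=1$, and $c=n(n+1)e$ if $n\ge2$.

**(b)** $Q$ has characteristic $p$, and $\mathfrak a\subseteq\mathfrak m^{[q^N]}$ for some power $q\ge n+2$ of $p$. Here $N=1$ if $n=1$, and $N=1+n(n+1)/2$ if $n\ge2$.

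Square brackets denote Frobenius powers.

**Theorem B.** *If $\widehat A\cong Q/\mathfrak a$ with $\mathfrak a$ an $n$-deep ideal, then the Question has a positive answer for $A$ and $n$. Moreover, $\widehat B\cong P/\mathfrak aP$ for a complete regular local $Q$-algebra $P$ of dimension $e-n$. In particular, $\operatorname{edim}B=\operatorname{edim}A-n$.*

The closed fibre need not be a complete intersection here. For any finite local map $Q\to P$ with $P$ regular of dimension $e-n$, the minimal $Q$-free resolution of $P$, tensored with $A$, satisfies the hypotheses.

For $n=1$, the bound in (a) has the right order of growth. Take $A=\mathbb F_p[x_1,\dots,x_e]/(x)^t$. The answer to the Question is yes if $t\ge e+1$, and no if $2\le t\le(e-1)/3$.

The form relevant to modularity lifting is the following.

**Theorem C.** *Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\varpi$ and residue characteristic $p$. Let $1\le n\le e$, and let $q$ be the least power of $p$ with $q\ge n+2$. Let $\Delta$ be a product of $e$ cyclic $p$-groups, each of order at least*
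$$3\quad\text{if }n=1,\qquad\qquad\min\{\,q^{1+n(n+1)/2},\ n(n+1)e\,\}\quad\text{if }n\ge2 .$$
*Let $A$ be $\mathcal O[\Delta]$ or $(\mathcal O/\varpi^a)[\Delta]$. Let $B$ be an $A$-algebra which, as an $\mathcal O$-algebra, is a quotient of $\mathcal O[[y_1,\dots,y_{e-n}]]$. If $B$ has a derived action on a finite free $A$-complex $F$ in degrees $0,\dots,n$, then $H_0(F)$ is free over $B$.*

Thus, in the setting for which the Question was posed, one Taylor–Wiles datum of explicit level replaces patching. Level one suffices if $n=1$ and $p$ is odd, and for any $n\ge2$ if $p\ge n(n+1)e$.

Two cases are not settled here. We have no counterexample in residue characteristic zero. We also do not know whether level one suffices when $n\ge2$ and $p<n(n+1)e$.

### Method

A derived action provides homotopies for the relations of $B$, but no compatibility between these homotopies. In §2 we exploit this: we adjust the homotopies on a standard complex so that they survive a change of its differential.

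In §3 we show that an action which is fully coherent modulo $\mathfrak m^2$ forces freeness. This is a variant of the results of [BIK1, BIK2] on strict actions. In §§4–5 we show that, over a deep base, all obstructions to coherence die on reduction modulo $\mathfrak m^2$.

## 2. The counterexample

In this section $k=\mathbb F_p$, and $a$ ranges over the $3t$ pairs $(i,j)$.

### The standard complex

Put $u_i=y_{i1}\cdots y_{it}$ and $g=u_1+u_2+u_3$. Define
$$S=k[x_0,x_a]\Big/\Big(x_0^q-\sum_ix_{i1}\cdots x_{it}\Big),\qquad D=S[y_a]/(y_a^q-x_a),\qquad w=g-x_0\in D.$$
Then $D$ is finite free over $S$, and $w^q=0$. Put $\Lambda=D\otimes_Sk=k[y_a]/(y_a^q)$.

We use two gradings. The *degree* is given by $\deg y_a=1$, $\deg x_a=q$ and $\deg x_0=t$. The *weight* takes values in $(\mathbb Z^t/\mathbb Z(1,\dots,1))^3$. The variable $y_{ij}$ has as weight the $j$th basis vector of the $i$th factor, $x_a$ has $q$ times the weight of $y_a$, and $x_0$ has weight zero. The elements $u_i$, $g$ and $w$ have weight zero. Call a weight *good* if at least one of its three components is zero.

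The graded $S$-complex $D\xrightarrow{w}D$ is the direct sum of a contractible complex and a minimal complex
$$F=(F_1\xrightarrow{d}F_0).$$
We have $H_0(F)=D/wD$. Since $F\otimes_Sk$ has zero differential, we may identify
$$N_0:=F_0\otimes_Sk=\Lambda/g\Lambda,\qquad N_1:=F_1\otimes_Sk=\operatorname{ann}_\Lambda(g).$$
Multiplication by $y_a$ induces a homogeneous chain map $Y_a:F\to F$, which acts as $y_a$ on $N_0$ and $N_1$.

As an associative $S$-algebra, $D/wD$ is generated by the $y_a$ subject to the relations
$$y_ay_{a'}-y_{a'}y_a,\qquad y_a^q-x_a,\qquad g-x_0.\tag{2}$$
For each relation $\rho$ in (2), the map $\rho(Y)$ is null-homotopic, because this is so on $D\xrightarrow{w}D$. We can choose a homogeneous null-homotopy $h_\rho:F_0\to F_1$. Its weight is that of $\rho$, and all the relations (2) have good weight.

**Lemma 2.1.** *Let $\omega$ be a good weight.*

1. *On the weight space $\Lambda_\omega$ we have $\ker g=g^{q-1}\Lambda_\omega$ and $\ker g^{q-1}=g\Lambda_\omega$.*
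2. *Every element of $N_1$ of weight $\omega$ lifts to an element of $\ker d$.*
3. *Every linear form $N_0\to k$ supported in weight $\omega$ lifts to an $S$-linear form $F_0\to S$ vanishing on $\operatorname{im}d$.*

*Proof.* By symmetry, suppose the first component of $\omega$ is zero. Then $\Lambda_\omega=k[u_1]/(u_1^q)\otimes_kW$ for a space $W$ stable under $u_2$ and $u_3$. Since $u_1=g-u_2-u_3$, the subspace $W$ generates $\Lambda_\omega$ over $k[g]/(g^q)$. Counting dimensions shows that $\Lambda_\omega$ is free over this ring. This proves (1).

By (1), an element of $N_1$ of weight $\omega$ has the form $g^{q-1}c$. It lifts to the cycle $w^{q-1}\tilde c$, where $\tilde c\in D$ lifts $c$. This proves (2).

A form as in (3), viewed on $\Lambda$, vanishes on $\ker g^{q-1}$ by (1). So it equals $c\mapsto\theta(g^{q-1}c)$ for some linear form $\theta$ on $\Lambda$. Lift $\theta$ to an $S$-linear form $\tilde\theta:D\to S$. Then $c\mapsto\tilde\theta(w^{q-1}c)$ is a form on $D/wD=H_0(F)$ lifting the given one. ∎

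Let $\sigma\in N_0$ be the class of $(u_2u_3)^{q-1}$. Let $\lambda:N_1\to k$ take an element to its coefficient of the monomial $u_1^{q-1}$. Both have weight zero.

**Lemma 2.2.** *We have $\sigma\ne0$ and $\lambda(g^{q-1})=1$. For every $a$, we have $y_a\sigma=0$ and $\lambda\circ y_a=0$.*

*Proof.* The element $g^{q-1}(u_2u_3)^{q-1}=(u_1u_2u_3)^{q-1}$ spans the socle of $\Lambda$. Hence $\sigma\ne0$, and $y_a(u_2u_3)^{q-1}$ is killed by $g^{q-1}$. The latter element has good weight, so it lies in $g\Lambda$. Thus $y_a\sigma=0$.

Clearly $\lambda(g^{q-1})=1$. To see that $\lambda(y_az)=0$ for $z\in N_1$, we may assume that the weight of $z$ is opposite to that of $y_a$. This weight is good, so $z\in g^{q-1}\Lambda$. All terms of $y_az$ then have degree greater than $t(q-1)=\deg u_1^{q-1}$. ∎

A bar will denote reduction along $S\to k$.

**Lemma 2.3.** *For each $\rho$ in (2), the map $\rho(Y)$ has a null-homotopy $h'_\rho$ with $\lambda\bar h'_\rho=0$ and $\bar h'_\rho\sigma=0$.*

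*Proof.* Write $h=h_\rho$. The element $\bar h\sigma$ has good weight, and the form $\lambda\bar h$ is supported in a good weight. By Lemma 2.1, choose:

- cycles $z,z_\rho\in F_1$ lifting $g^{q-1}$ and $\bar h\sigma$ respectively;
- forms $\mu,\mu_\rho:F_0\to S$ vanishing on $\operatorname{im}d$, with $\bar\mu(\sigma)=1$ and $\bar\mu_\rho=\lambda\bar h$.

Put $c=\lambda\bar h\sigma\in k$ and
$$h'=h-z\,\mu_\rho-z_\rho\,\mu+c\,z\,\mu .$$
Then $dh'=dh$ and $h'd=hd$, so $h'$ is a null-homotopy of $\rho(Y)$. Moreover,
$$\lambda\bar h'=\lambda\bar h-\lambda\bar h-c\bar\mu+c\bar\mu=0,\qquad
\bar h'\sigma=\bar h\sigma-c\bar z-\bar h\sigma+c\bar z=0.\qquad∎$$

### Proof of Theorem A

Equation (1) makes $A$ an $S$-algebra. Put
$$B=A\otimes_SD/wD=A[y_a]/(y_a^q-x_a,\ g-x_0).$$
This is a finite local $A$-algebra. The $3t+1$ elements $x_0,x_a$ lie in the ideal generated by the $3t$ elements $y_a$. Hence $\operatorname{edim}B\le\operatorname{edim}A-1$.

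Choose $0\ne s\in A$ with $\mathfrak m_As=0$. Choose lifts $\tilde\sigma\in F_0$ of $\sigma$ and $\tilde\lambda:F_1\to S$ of $\lambda$. Define
$$\psi=s\,\tilde\sigma\tilde\lambda:\ A\otimes_SF_1\to A\otimes_SF_0,\qquad F'=\big(A\otimes_SF_1\xrightarrow{\,d+\psi\,}A\otimes_SF_0\big).$$
Since $\mathfrak m_As=0$, Lemma 2.2 gives $Y_a\psi=0=\psi Y_a$. So the $Y_a$ are chain maps of $F'$. Likewise, Lemma 2.3 gives $\psi h'_\rho=0=h'_\rho\psi$. So $h'_\rho$ is a null-homotopy of $\rho(Y)$ on $F'$. Therefore $y_a\mapsto Y_a$ defines a derived action of $B$ on $F'$.

For the cycle $z$ above, $(d+\psi)(z)=s\tilde\sigma$. Hence $\operatorname{im}(d+\psi)=\operatorname{im}d+As\tilde\sigma$, and
$$H_0(F')=B/(s\tilde\sigma).$$
The form $\mu$ induces an $A$-linear map $B\to A$ sending $s\tilde\sigma$ to $s\ne0$. So $s\tilde\sigma$ is a nonzero element of $\mathfrak m_B$. Thus $H_0(F')$ is nonzero and has nonzero annihilator, and it is not free over $B$.

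Finally, $(A\otimes_SF)\oplus F'$ has $H_0=B\oplus B/(s\tilde\sigma)$, which is faithful and not free. ∎

**Remark 2.4.** For $p=q=t=2$, one can take $A=\mathbb F_2[x_0,\dots,x_6]/(x)^2$. Then $\operatorname{edim}B=6$ and $F'$ has the form $A^{36}\to A^{36}$.

There are counterexamples of every length $n\ge1$. Take $A=\mathbb F_p[x]/(x)^t$ in at least $3t+n$ variables, with $s=x_0^{t-1}$. Tensor $F'$ with the Koszul complex on $n-1$ unused variables, and divide $B$ by those variables. The form $\mu$ still shows that $s\tilde\sigma\ne0$.

## 3. Coherence modulo $\mathfrak m^2$ implies freeness

The following setup is in force in §§3–5.

Let $(Q,\mathfrak m,k)\to(P,\mathfrak n,\ell)$ be a local homomorphism of complete regular local rings, with $\ell$ finite over $k$. Write
$$\dim Q=e,\qquad\dim P=b=e-n,$$
and let $x_1,\dots,x_e$ generate $\mathfrak m$. Let $A=Q/\mathfrak a$, and let $F$ be a finite free $A$-complex in degrees $0,\dots,n$. Its endomorphism dg algebra $E=\operatorname{Hom}_A(F,F)$ lives in degrees $-n,\dots,n$. We are given a $Q$-algebra homomorphism $P\to H_0(E)$. Put $M=H_0(F)$.

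By successively adjoining noncommuting variables to kill cycles, choose a quasi-isomorphism of dg $Q$-algebras
$$C=Q\langle Z_0\sqcup Z_1\sqcup\cdots\rangle\longrightarrow P .$$
Here $Z_j$ is a possibly infinite set of variables of degree $j$. Let $C^{(j)}$ be the subalgebra generated by $Z_0,\dots,Z_j$. Then $H_0(C^{(1)})=P$.

The given action lifts to a dg algebra homomorphism
$$\alpha:C^{(1)}\to E.$$
Indeed, choose chain maps representing the elements of $Z_0$. For $z\in Z_1$, the map $\alpha(dz)$ is then null-homotopic, and we let $\alpha(z)$ be a null-homotopy.

Choose $v_1,\dots,v_\nu\in F_0$ lifting an $\ell$-basis of $M/\mathfrak nM$. They define a chain map
$$\varphi:(C^{(1)}\otimes_QA)^\nu\to F,\qquad(c_i)\mapsto\sum\alpha(c_i)v_i .$$
Consider the condition
$$H_0(\varphi\otimes_Ak)\text{ is bijective and }H_1(\varphi\otimes_Ak)\text{ is surjective.}\tag{$*$}$$

**Lemma 3.1.** *If $(*)$ holds, then $M$ is free over $P/\mathfrak aP$.*

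*Proof.* Put $M'=(P/\mathfrak aP)^\nu$. The map $H_0(\varphi):M'\to M$ is $P$-linear and surjective. Let $J$ be its kernel.

For a complex $X$ of free $A$-modules in nonnegative degrees, there is a natural surjection $H_1(X\otimes k)\to\operatorname{Tor}_1^A(H_0(X),k)$. So $(*)$ shows that, in the exact sequence
$$\operatorname{Tor}_1^A(M',k)\to\operatorname{Tor}_1^A(M,k)\to J/\mathfrak mJ\to M'/\mathfrak mM'\to M/\mathfrak mM,$$
the first map is surjective and the last is bijective. Hence $J=\mathfrak mJ$. Nakayama's lemma over $P$ gives $J=0$. ∎

**Proposition 3.2.** *Suppose that $\mathfrak a\subseteq\mathfrak m^2$ and that the reduction of $\alpha$ modulo $\mathfrak m^2$ extends to a dg algebra homomorphism $C\to E/\mathfrak m^2E$. Then $(*)$ holds.*

*Proof.* Put $A_2=Q/\mathfrak m^2$ and $V=\mathfrak m/\mathfrak m^2$. By hypothesis, $G=F/\mathfrak m^2F$ and $\bar F=F/\mathfrak mF$ are left dg $C$-modules.

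Let $U\to\ell$ be a semifree resolution of $\ell$ as a right dg $C$-module, in nonnegative degrees. For a left dg module $X$, put
$$T_i(X)=H_i(U\otimes_CX).$$
The complex $U\otimes_CP$ is a $P$-free resolution of $\ell$. So $T_i(W)=\operatorname{Tor}_i^P(\ell,W)$ for a $P$-module $W$, and this vanishes for $i>b$. Filtering $\bar F$ by its truncations gives
$$T_i(\bar F)=0\qquad\text{for }i>b+n=e.\tag{3}$$

*Claim: the map $T_1(G)\to T_1(\bar F)$ is zero.*

Let $K$ be the Koszul complex over $Q$ on $x_1,\dots,x_e$, and let $L$ be the minimal $A_2$-free resolution of $k$. By a theorem of Serre [Se], the comparison map $K\otimes_QA_2\to L$ is injective after tensoring with $k$. Both $K\otimes k$ and $L\otimes k$ have zero differential, so this injection has a retraction. Hence the reduction map $K\otimes A_2\to K\otimes k$ factors through $L$.

Tensoring with $G$ over $A_2$ gives a $C$-linear factorization
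$$G\otimes_QK\longrightarrow G\otimes_{A_2}L\longrightarrow\bar F\otimes_QK .$$
The middle term is quasi-isomorphic to $\bar F$. By (3), the composite induces zero on $T_{e+1}$.

On the other hand, $U\otimes_QK$ is a semifree resolution of $\ell\otimes_QK$, which has zero differential. It is therefore homotopy equivalent to $\bigoplus_iU[i]^{\binom ei}$. Naturally in $X$, this gives
$$T_{e+1}(X\otimes_QK)\cong\bigoplus_{i=0}^eT_{e+1-i}(X)^{\binom ei}.$$
The summand with $i=e$ is $T_1(X)$. The claim follows.

Put $R=C\otimes_Qk$. The elements $v_i$ define a map of exact sequences of dg $C$-modules from
$$0\to V\otimes_kR^\nu\to(C\otimes_QA_2)^\nu\to R^\nu\to0\qquad\text{to}\qquad0\to V\otimes_k\bar F\to G\to\bar F\to0 .$$
The connecting homomorphisms form a commutative square
$$\begin{array}{ccc}T_1(R^\nu)&\longrightarrow&V\otimes_kT_0(R^\nu)\\ \downarrow&&\downarrow\\ T_1(\bar F)&\longrightarrow&V\otimes_kT_0(\bar F).\end{array}$$
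Since $U$ is also a $Q$-free resolution of $\ell$, the top map is a sum of copies of the isomorphism $\operatorname{Tor}_1^Q(\ell,k)\cong V\otimes_k\ell$. The right map is bijective by the choice of the $v_i$. The bottom map is injective by the claim. Hence the left map is bijective.

It follows that the cone $X$ of $R^\nu\to\bar F$ satisfies $T_0(X)=T_1(X)=0$. Its homology modules are finitely generated over $P$. If $H_j(X)$ is the lowest nonzero one, then $T_j(X)=\ell\otimes_PH_j(X)\ne0$. Thus $H_0(X)=H_1(X)=0$.

So $R^\nu\to\bar F$ is bijective on $H_0$ and surjective on $H_1$. Since $C^{(1)}$ and $C$ agree in degrees at most $1$, this gives $(*)$. ∎

## 4. Two uniform vanishing results

Call an inclusion $\mathfrak b\subseteq\mathfrak c$ of $\mathfrak m$-primary ideals a *step* if, for every $P$-module $W$ of finite length, the map
$$\operatorname{Tor}_i^Q(W,Q/\mathfrak b)\to\operatorname{Tor}_i^Q(W,Q/\mathfrak c)$$
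is zero for all $i>b$. Since $P$ has global dimension $b$, it suffices that the map
$$P\otimes_Q^{\mathbf L}Q/\mathfrak b\longrightarrow P\otimes_Q^{\mathbf L}Q/\mathfrak c\tag{4}$$
factor, in the derived category $\mathsf D(P)$, through a module placed in degree $0$.

### Ordinary powers

We use two known results.

- The ring $\mathbb Z[X_1,\dots,X_e]/(X)^t$ has a graded free resolution $L^t$ of length $e$ over $\mathbb Z[X]$. Its $i$th term is generated in degree $\delta_i$, where $\delta_0=0$ and $\delta_i=t+i-1$ for $i\ge1$. Substituting the regular sequence $x$ for $X$ gives a resolution of $Q/\mathfrak m^t$ [BE].
- If $P$ is regular and $Z\to\operatorname{Spec}P$ is proper and surjective, then $P\to\mathbf R\Gamma(Z,\mathcal O_Z)$ has a retraction in $\mathsf D(P)$ [Bh].

The next proof adapts the blow-up argument that Ma, McDonald, R.G. and Schwede use for the Briançon–Skoda theorem [MMRS].

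**Lemma 4.1.** *If $e\ge2$ and $t\ge1$, then $\mathfrak m^{t+e-1}\subseteq\mathfrak m^t$ is a step.*

*Proof.* Put $u=t+e-1$. The map (4) is obtained by tensoring a homogeneous comparison map $L^u\to L^t$ with $P$. If $\mathfrak mP=0$, the differentials become zero, and so does the comparison map in positive homological degrees. Then (4) factors through $P$.

Otherwise, let $Z$ be the blow-up of $\mathfrak mP$, and put $\mathcal I=\mathfrak m\mathcal O_Z$. The $x_i$ define a morphism $Z\to\mathbb P^{e-1}_{\mathbb Z}$ under which $\mathcal O(1)$ pulls back to $\mathcal I$.

The sheafification of $L^t(u)$ is a bounded exact complex of vector bundles on $\mathbb P^{e-1}_{\mathbb Z}$, so its pullback to $Z$ is exact. Since $u\ge\delta_i$ for all $i$, this pullback is the subcomplex $\mathcal S\subseteq L^t\otimes\mathcal O_Z$ with terms
$$\mathcal S_i=\mathcal I^{u-\delta_i}(L_i^t\otimes\mathcal O_Z).$$
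For $i\ge1$, the entries of $L_i^u\to L_i^t$ have degree $u+i-1-\delta_i\ge u-\delta_i$. So the image of $L^u_i\otimes\mathcal O_Z$ lies in $\mathcal S_i$. Consequently,
$$L^u\otimes\mathcal O_Z\longrightarrow(L^t\otimes\mathcal O_Z)/\mathcal S\simeq L^t\otimes\mathcal O_Z$$
factors through the sheaf $\mathcal O_Z/\mathcal I^u$.

Hence $L^u\otimes P\to L^t\otimes\mathbf R\Gamma(Z,\mathcal O_Z)$ factors through $\mathbf R\Gamma(Z,\mathcal O_Z/\mathcal I^u)$. Its source lies in nonnegative homological degrees, so it factors through the module $\Gamma(Z,\mathcal O_Z/\mathcal I^u)$. Composing with a retraction $\mathbf R\Gamma(Z,\mathcal O_Z)\to P$ gives the required factorization of (4). ∎

### Frobenius powers

Frobenius kills the higher homotopy groups of a simplicial commutative $\mathbb F_p$-algebra; see [BS, §11]. We need a quantitative version of this idea. Again we use two known results.

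- The Frobenius map of a regular ring is flat [Ku].
- If $U$ is a degreewise free simplicial module with $U_0=0$, then $\pi_i\operatorname{Sym}^aU=0$ for $i<a$. This follows from the décalage isomorphism [Il, I.4.3.2].

**Lemma 4.2.** *Suppose $Q$ has characteristic $p$. Let $q\ge n+2$ be a power of $p$, and let $\mathfrak c$ be generated by a system of parameters of $Q$. Then $\mathfrak c^{[q]}\subseteq\mathfrak c^2$ is a step. Hence so is $\mathfrak c^{[q]}\subseteq\mathfrak c$.*

*Proof.* Fix $W$, and choose $a\ge1$ with $\mathfrak n^aW=0$. Write $Q=k[[x_1,\dots,x_e]]$. By prime avoidance, we can change the images of $x_1,\dots,x_b$ in $P$ by elements of $\mathfrak n^a$ so that they form a system of parameters. This does not change the $Q$-module $W$. So we may assume that $P$ is finite over $Q$. The Auslander–Buchsbaum formula then gives $\operatorname{pd}_QP=n$.

Let $S=\mathbb F_p[z_1,\dots,z_e]$ map to $Q$ by sending the $z_i$ to the generators of $\mathfrak c$. For a $(z)$-primary ideal $\mathfrak d\subset S$, let $R(\mathfrak d)$ be the bar construction, with terms
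$$R(\mathfrak d)_i=P\otimes_{\mathbb F_p}S^{\otimes i}\otimes_{\mathbb F_p}S/\mathfrak d .$$
It is a simplicial commutative $P$-algebra, degreewise free over $P$. It represents $P\otimes_S^{\mathbf L}S/\mathfrak d\simeq P\otimes_Q^{\mathbf L}Q/\mathfrak dQ$.

Put $R=R((z))$ and $R'=R((z)^2)$. The kernel $J$ of $R'\to R$ has square zero. Since $\operatorname{pd}_QP=n$, we have $\pi_iR'=0$ for $i>n$.

Let $\Phi$ denote base change along the $q$th power map of $P$. It is exact. Raising to the $q$th power gives $P$-linear maps
$$\Phi R\longrightarrow R((z)^{[q]})\longrightarrow R'.$$
The first is a weak equivalence, because $S$ is free over $\mathbb F_p[z_1^q,\dots,z_e^q]$. So the composite represents (4). It sends $1\otimes r$ to $\tilde r^{\,q}$, where $\tilde r\in R'$ is any lift of $r$.

Choose a degreewise free simplicial $P$-module $U$ with $U_0=0$, and a map $U\to R$ that is bijective on $\pi_i$ for $i\ge1$. Put $U'=U\times_RR'$, an extension of $U$ by $J$, and define
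$$\Sigma=\operatorname{Sym}^q_PU'\big/\big(J^2\cdot\operatorname{Sym}_P^{q-2}U'\big),$$
with products taken in the symmetric algebra of $U'$. There is an exact sequence
$$0\to J\otimes_P\operatorname{Sym}^{q-1}U\to\Sigma\to\operatorname{Sym}^qU\to0 .$$
Thus $\pi_i\Sigma=0$ for $i\le q-2$, and in particular for $i\le n$. Multiplication in $R'$ defines a map $\Sigma\to R'$. This map is zero in $\mathsf D(P)$, because $\pi_iR'=0$ for $i>n$.

The composite $\Phi U\to\Phi R\to R'$ factors through $\Sigma$ by $1\otimes u\mapsto\tilde u^{\,q}$, where $\tilde u\in U'$ lifts $u$. This is well defined, since $(\tilde u+j)^q=\tilde u^{\,q}+j^q$ and $j^q=0$ in $\Sigma$ for $j\in J$.

Therefore $\Phi U\to R'$ is zero in $\mathsf D(P)$, and $\Phi R\to R'$ factors through the cone of $\Phi U\to\Phi R$. By exactness of $\Phi$, that cone is the module $\Phi(\pi_0R)$. ∎

## 5. Making the action coherent

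The obstructions to extending $\alpha$ lie in the groups $H_j(E)$ with $j\ge1$. The next lemma kills them. It is a finite-level substitute for the acyclicity lemma that is applied after patching.

Write $(-)^\vee$ for Matlis duality over $Q$.

**Lemma 5.1.** *Let $1\le j\le n$ and $s=n-j+1$. Let $\mathfrak b_0\subseteq\cdots\subseteq\mathfrak b_s$ be a chain of $s$ steps with $\mathfrak a\subseteq\mathfrak b_0$. If $j<n$, assume also:*

$(\dagger)$ *The module $(Q/\mathfrak b_s)^\vee$ has a $Q$-free resolution $L$ with an exact subcomplex $L'$ such that $\mathfrak aL\subseteq L'\subseteq\mathfrak b_0L$.*

*Then the map $H_j(E/\mathfrak b_0E)\to H_j(E/\mathfrak b_sE)$ is zero.*

*Proof.* Put $\omega_c=(Q/\mathfrak b_c)^\vee$ for $0\le c\le s$. Put
$$X=\operatorname{Hom}_A(E,A)\cong\operatorname{Hom}_A(F,A)\otimes_AF,\qquad\bar X=X/\mathfrak b_0X.$$
By Matlis duality, we must show that the bottom map in the following square is zero:
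$$\begin{array}{ccc}H_{-j}(\bar X\otimes_Q^{\mathbf L}\omega_s)&\longrightarrow&H_{-j}(\bar X\otimes_Q^{\mathbf L}\omega_0)\\ \downarrow&&\downarrow\\ H_{-j}(X\otimes_A\omega_s)&\longrightarrow&H_{-j}(X\otimes_A\omega_0).\end{array}$$

*The left map is surjective.* For $j=n$ it is bijective, since $X$ vanishes in degrees below $-n$. For $j<n$, condition $(\dagger)$ makes $L/L'$ a complex of $A$-modules resolving $\omega_s$. Since $X$ is bounded and free over $A$, the composite
$$X\otimes_A(L/L')\longrightarrow X\otimes_A(L/\mathfrak b_0L)=\bar X\otimes_QL\longrightarrow X\otimes_A\omega_s$$
is a quasi-isomorphism. This gives surjectivity.

*The top map is zero.* The action of $P$ on $F$ makes each $H_a(\bar X)$ a $P$-module of finite length. These modules vanish for $a<-n$. By the hyper-Tor spectral sequence, $H_{-j}(\bar X\otimes_Q^{\mathbf L}\omega_c)$ has a filtration, natural in $\omega_c$, with $s$ graded pieces. They are subquotients of
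$$\operatorname{Tor}_i^Q\big(H_{-j-i}(\bar X),\omega_c\big),\qquad0\le i\le n-j .$$

Local duality gives $\omega_c\simeq\mathbf R\!\operatorname{Hom}_Q(Q/\mathfrak b_c,Q)[e]$. So for a $P$-module $W$ of finite length there are natural isomorphisms
$$\operatorname{Tor}_i^Q(W,\omega_c)\cong\operatorname{Ext}_Q^{e-i}(Q/\mathfrak b_c,W)\cong\operatorname{Tor}_{e-i}^Q(W^\vee,Q/\mathfrak b_c)^\vee .$$
Here $W^\vee$ is again a $P$-module of finite length. For $i\le n-j$ we have $e-i>b$. By the definition of a step, each map $\omega_{c+1}\to\omega_c$ therefore induces zero on all $s$ graded pieces. A composite of $s$ such maps is zero. ∎

**Lemma 5.2.** *Condition $(\dagger)$ holds in each of the following cases.*

1. $\mathfrak b_s=\mathfrak m^t$, $\ \mathfrak b_0=\mathfrak m^u$ *with* $u\ge t+e-1$, *and* $\mathfrak a\subseteq\mathfrak m^{2u}$.
2. $\mathfrak b_s=(x_1^t,\dots,x_e^t)$, $\ \mathfrak b_0=(x_1^u,\dots,x_e^u)$, *and* $\mathfrak a\subseteq(x_1^{t+u},\dots,x_e^{t+u})$.

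*Proof.* (1) Let $L$ be the dual of $L^t\otimes Q$, shifted into degrees $0,\dots,e$. Give the generators of $L_i$ the degree $\varepsilon_i=\delta_e-\delta_{e-i}$, so that $0\le\varepsilon_i\le u$. Put
$$L'_i=\mathfrak m^{2u-\varepsilon_i}L_i.$$
This is a subcomplex with $\mathfrak m^{2u}L\subseteq L'\subseteq\mathfrak m^uL$.

Filter $L'$ by the subcomplexes with terms $\mathfrak m^{v-\varepsilon_i}L_i$, for $v\ge2u$. The associated graded complex is the part in degrees at least $2u$ of the graded $k[X]$-resolution of the dual of $k[X]/(X)^t$. With our normalization, that dual lives in degrees $0,\dots,t-1$. So the associated graded complex is exact, and $L'$ is exact by completeness.

(2) Here $(Q/\mathfrak b_s)^\vee\cong Q/\mathfrak b_s$. Let $L$ be the Koszul complex on the $x_i^t$, and let $L'$ be the kernel of the surjection
$$L\longrightarrow\bigotimes_{i=1}^e\Big(Q/(x_i^u)\xrightarrow{\ x_i^t\ }Q/(x_i^{t+u})\Big).$$
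The $i$th factor resolves $Q/(x_i^t)$. Since $x$ is a regular sequence, the tensor product agrees with the derived tensor product. So the surjection is a quasi-isomorphism, and $L'$ is exact. The inclusions $\mathfrak aL\subseteq L'\subseteq\mathfrak b_0L$ are clear term by term. ∎

**Proposition 5.3.** *Suppose $\mathfrak a$ is $n$-deep, with $e\ge2$ in case (a). Then the reduction of $\alpha$ modulo $\mathfrak m^2$ extends to $C$. Hence $(*)$ holds.*

*Proof.* Put $r=n(n+1)/2$. Lemmas 4.1 and 4.2 provide a chain of $r$ steps ending in $\mathfrak m^2$:
$$\text{(a)}\quad\mathfrak m^{2+r(e-1)}\subseteq\cdots\subseteq\mathfrak m^{2+(e-1)}\subseteq\mathfrak m^2,\qquad\qquad
\text{(b)}\quad\mathfrak m^{[q^r]}\subseteq\cdots\subseteq\mathfrak m^{[q]}\subseteq\mathfrak m^2 .$$
In both cases $\mathfrak a$ lies in the first ideal. Divide the chain, from left to right, into consecutive blocks of $n,n-1,\dots,1$ steps.

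We check that the $j$th block satisfies the hypotheses of Lemma 5.1. Only $(\dagger)$ needs proof, and only for $j<n$, so we may assume $n\ge2$. In case (a), we have $n(n+1)e\ge2\,(2+r(e-1))$, so Lemma 5.2(1) applies. In case (b), the block consists of Frobenius powers of $\mathfrak m$, and $q^{r+1}\ge2q^r$, so Lemma 5.2(2) applies.

Let $\mathfrak b$ and $\mathfrak c$ be the first and last ideals of the $j$th block. Suppose that $\alpha$ modulo $\mathfrak b$ has been extended to
$$\alpha_j:C^{(j)}\to E/\mathfrak bE.$$
For $j=1$ this holds by construction. For $z\in Z_{j+1}$, the element $\alpha_j(dz)$ is a cycle of degree $j$. By Lemma 5.1, it becomes a boundary in $E/\mathfrak cE$. Send $z$ to an element with this boundary. Since $C^{(j+1)}$ is obtained by freely adjoining $Z_{j+1}$, this defines an extension
$$\alpha_{j+1}:C^{(j+1)}\to E/\mathfrak cE .$$

After $n$ blocks we have a homomorphism $C^{(n+1)}\to E/\mathfrak m^2E$. Since $E$ vanishes in degrees above $n$, sending all remaining variables to zero extends it to $C$. Proposition 3.2 now gives $(*)$. ∎

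## 6. Proofs of Theorems B and C

### Proof of Theorem B

If $e=1$, then $n=1$ and $B$ is a field, and we can take $P=B$. So assume $e\ge2$.

The image of $B$ in $H_0(\operatorname{Hom}_A(F,F))$ is a nonzero finite local $A$-algebra. Hence $A\to B$ is local, with finite residue field extension. It also follows that $\widehat B$ has a derived action on $F\otimes_A\widehat A$, and that
$$H_0(F\otimes_A\widehat A)=H_0(F)\otimes_B\widehat B.$$
Freeness descends along $B\to\widehat B$, so we may assume that $A$ and $B$ are complete.

By [AFH], the map $Q\to B$ factors as a flat local map $Q\to Q'$ with regular closed fibre and $Q'$ complete, followed by a surjection $Q'\to B$. The ring $Q'$ is regular. Divide it by a part of a regular system of parameters lying in the kernel, so that its dimension becomes $\operatorname{edim}B$. Then adjoin power series variables mapping to zero. This gives a factorization
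$$Q\to P\twoheadrightarrow B$$
with $P$ complete and regular of dimension $e-n$.

We are now in the setup of §3. By Proposition 5.3 and Lemma 3.1, $H_0(F)$ is a nonzero free module over $P/\mathfrak aP$. The action of $P/\mathfrak aP$ factors through its quotient $B$, so $B=P/\mathfrak aP$. Since $\mathfrak aP\subseteq\mathfrak n^2$, we get $\operatorname{edim}B=e-n$. ∎

### Proof of Theorem C

We may assume $H_0(F)\ne0$, so that $A\to B$ is local. Put
$$Q=\mathcal O[[x_1,\dots,x_e]],\qquad P=\mathcal O[[y_1,\dots,y_{e-n}]].$$
Write $A=Q/\mathfrak a$, with $1+x_i$ mapping to a generator of the $i$th cyclic factor $\Delta_i$. Lift $Q\to B$ to a local $\mathcal O$-algebra map $Q\to P$. The dimensions of $Q$ and $P$ differ by $n$. Choose $C$, $\alpha$ and $\varphi$ as in §3.

Now reduce all these data modulo $\varpi$. Since $\varpi$ is a nonzerodivisor on $C$ and on $P$, the dg algebra $C/\varpi C$ is a resolution of $P/\varpi P$ over $Q/\varpi Q$ of the kind used in §3. The image of $\mathfrak a$ in $Q/\varpi Q$ is
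$$\big(x_1^{|\Delta_1|},\dots,x_e^{|\Delta_e|}\big).$$
This ideal is $n$-deep: by (b) if $n=1$, and by (a) or (b) if $n\ge2$, in which case $e\ge2$.

Proposition 5.3 gives $(*)$ for the reduction of $\varphi$. Condition $(*)$ concerns only $\varphi\otimes_Ak$, so it holds for $\varphi$ itself. By Lemma 3.1, $H_0(F)$ is free over $P/\mathfrak aP$. As before, this forces $B=P/\mathfrak aP$. ∎
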